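# Large deviations and Γ-convergence for Markov processes, at every speed

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mariani proved that measures $\mu_n$ satisfy a weak large deviation principle (LDP) at speed $a_n\to\infty$ if and only if the entropies $H(\cdot|\mu_n)/a_n$ Γ-converge. Relative entropy is the Donsker–Varadhan functional of an i.i.d. sequence. We extend the equivalence to sequences of Markov processes observed up to times $T_n$, with arbitrary scales $a_n$. On Polish spaces it holds under a forgetting condition, which is also necessary for a uniform LDP. On countable spaces no condition on the dynamics is needed: the rate is the Γ-limit plus a travelling-salesman cost. We also prove a second order Sanov theorem for Markov chains, with a necessary and sufficient condition, and obtain joint small-noise, long-time LDPs for diffusions at all metastable scales.

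## 1. Introduction

### 1.1 Previous results

Let $\mu_n$ be probability measures on a Polish space, and let $a_n\to\infty$. Mariani [1, Theorems 3.3–3.5] proved that the large deviation lower bound and weak upper bound with rate $I$ are equivalent to the Γ-limsup and Γ-liminf inequalities for $H(\cdot|\mu_n)/a_n$, with limit $\nu\mapsto\nu(I)$. It suffices to test these inequalities at Dirac masses. Exponential tightness is equivalent to equicoercivity.

He deduced a "second order" Sanov theorem for i.i.d. arrays [1, Theorem 6.1]. He left its Markov version open, expecting several non-trivial speeds and a richer description. The closest results I know for Markov processes are the following.

* **Γ-limits.** Γ-limits of rescaled Donsker–Varadhan functionals are known at all scales for metastable finite chains [2, 3] and for classes of diffusions [4–7], most recently by Kim and Seo [7]. They describe the iterated limit in which time tends to infinity first. Léonard [8] obtained transport costs as Γ-limits of entropy problems without a stationarity constraint.
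* **Small noise and long time.** For elliptic diffusions at the leading speed, Bertini, Gabrielli and Landim [9] treat both iterated limits of the empirical process. They remark that "a truly joint limit requires new methods". Budhiraja and Zoubouloglou [10] treat a joint limit for certain diffusions with a unique equilibrium.
* **Reducible chains.** For one fixed chain on a countable space, the weak LDP holds without irreducibility (Jiang and Wu [11], Daures [12]). Dietz and Sethuraman [13] found rates with routing costs for a class of finite time-inhomogeneous chains.

### 1.2 Setting

Let $E$ be Polish and give $\mathcal P(E)$ the weak topology. A *Markov process* is a time-homogeneous, non-explosive strong Markov family $(\mathbb P_x)$ with càdlàg paths, Borel kernels $p_t$ and the usual augmented filtration. Time is continuous or discrete. In discrete time, $X_t=X_{\lfloor t\rfloor}$, and all horizons, steps and stopping times are integers. Put
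$$S_tf=\int_0^tf(X_s)\,ds,\qquad L_t=\frac1t\int_0^t\delta_{X_s}\,ds .$$
The Donsker–Varadhan functional [14] is
$$\mathcal I(\nu)=\sup_{h,g}\nu(V_{h,g}),\qquad V_{h,g}=\frac{g-\log p_he^g}{h},\tag{1}$$
where $h>0$ and $g$ is bounded and Borel. In discrete time $h=1$ suffices, by telescoping. If $p_1(x,\cdot)\equiv\mu$, then $\mathcal I=H(\cdot|\mu)$.

Consider a sequence of Markov processes, with functionals $\mathcal I_n$. Let $\mathbb P_n$ be the law of the $n$-th process under a given initial distribution. Fix **any** $a_n>0$ and $T_n$ such that
$$b_n:=a_nT_n\to\infty,\qquad\text{and, in discrete time, }T_n\to\infty .$$
With $U$ ranging over neighbourhoods of $\nu$, set
$$\underline R(\nu)=\sup_U\liminf_n\frac{-\log\mathbb P_n(L_{T_n}\in U)}{b_n},\qquad \underline J(\nu)=\sup_U\liminf_n\inf_U\frac{\mathcal I_n}{a_n}.$$
Define $\overline R$ and $\overline J$ in the same way with $\limsup$.

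Thus $\underline J$ and $\overline J$ are the Γ-liminf and Γ-limsup of $\mathcal I_n/a_n$. The functions $\underline R$ and $\overline R$ are the optimal rates in the weak upper bound and the lower bound [1, Proposition 4.1]. In particular, the weak LDP with rate $R$ holds if and only if $\underline R=\overline R=R$.

Call $\mathcal I_n/a_n$ *equicoercive* if $(\nu_k)$ is relatively compact whenever $n_k\uparrow\infty$ and $\sup_k\mathcal I_{n_k}(\nu_k)/a_{n_k}<\infty$.

### 1.3 New results

For $f\in C_b(E)$ let
$$u_n^f(t,x)=\log\mathbb E^n_xe^{a_nS_tf},\qquad \Lambda_n(f)=\sup_\nu\{\nu(f)-\mathcal I_n(\nu)/a_n\}.$$
We use two conditions.

**(DV)** For each fixed $n,x,f$, we have $\limsup_{t\to\infty}u_n^f(t,x)/(a_nt)\le\Lambda_n(f)$.

This is the classical upper bound for each process separately. It holds for i.i.d. sequences, by the Gibbs variational principle. It also holds for Feller processes with exponentially tight empirical measures (see §2).

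**(F$_K$)** For each $f$, we have $\sup_{t\le T_n}\sup_{x,y\in K}|u_n^f(t,x)-u_n^f(t,y)|=o(b_n)$.

This says that the starting point in $K$ is forgotten at scale $b_n$. Lemma 2 gives a simple sufficient condition.

**Theorem A.** *Assume (DV) and one of the following.*

* **(U)** *(F$_E$) holds. The initial distributions are arbitrary.*
* **(L)** *(F$_K$) holds for every compact $K$. The processes start from a relatively compact sequence of points. For every sequence $t_n\ge T_n$, $L_{t_n}$ is exponentially tight at speed $a_nt_n$.*

*Then*
$$\underline R=\underline J,\qquad\overline R=\overline J .$$
*Hence $L_{T_n}$ satisfies the weak LDP at speed $b_n$ with rate $J$ if and only if $\mathcal I_n/a_n$ Γ-converges to $J$. Under (U), $L_{T_n}$ is exponentially tight if and only if $\mathcal I_n/a_n$ is equicoercive.*

*Conversely, suppose that $L_{t_n}$ satisfies the LDP at speed $a_nt_n$, with one good rate function, for all starting points $x_n\in K$ and all $t_n\le T_n$ with $\liminf t_n/T_n>0$. Then (F$_K$) holds.*

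**Mariani's equivalence is the i.i.d. case.** For i.i.d. samples from $\mu_n$, the oscillation in (F$_E$) is at most $2a_n\|f\|_\infty$, so (U) holds. For an open ball $O$ around $x$,
$$\mathbb P_n(L_T(O)=1)=\mu_n(O)^T,\qquad \mathbb P_n(L_T(O)>1-\eta)\le2^T\mu_n(O)^{(1-\eta)T}.$$
If $a_n\to\infty$, then $\underline R(\delta_x)$ and $\overline R(\delta_x)$ are therefore the optimal rates of $(\mu_n)$ at $x$. So Theorem A at Dirac masses gives (P1)⇔(H1) in [1, Theorems 3.4–3.5].

On countable spaces we can drop the hypotheses and compute the correction. Let $\tau_A$ be the first time by which *every* point of a finite set $A$ has been visited. Put
$$\mathsf C(A)=\sup_{\delta>0}\liminf_n\frac{-\log\mathbb P_n(\tau_A\le\delta T_n)}{b_n},\qquad \mathsf C(\nu)=\sup_{A\subset\operatorname{supp}\nu\text{ finite}}\mathsf C(A).$$
Say that $\mathsf C$ *exists* if $\limsup$ gives the same values $\mathsf C(A)$. By diagonal extraction, this always holds along a subsequence.

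**Theorem B.** *Let $E$ be countable and discrete. For arbitrary Markov processes and initial distributions such that $\mathsf C$ exists,*
$$\underline R=\underline J+\mathsf C,\qquad\overline R=\overline J+\mathsf C .$$
*Suppose also that the processes start at $y_0$, and that the cost $D(y,z)$ of the set $\{z\}$ from the starting point $y$ exists for all $y,z$. Then*
$$\mathsf C(A)=\min\sum_{i=1}^{|A|}D(y_{i-1},y_i),$$
*where the minimum is over the orderings $y_1,\dots,y_{|A|}$ of $A$.*

For a fixed chain and $a_n=1$, $\mathsf C$ takes only the values $0$ and $\infty$, and we recover the level-two weak LDP of [11, 12]. For the chains of [2, 3], the theorem covers every horizon with $b_n\to\infty$. A Γ-limit $J$ is the true rate exactly when $\mathsf C=0$ on $\{J<\infty\}$.

*Example.* Take jump rates $1/n$ from $1$ to $2$ and $1/n^2$ from $2$ to $1$. Then $n\mathcal I_n(\nu)=(\sqrt{\nu(1)}-\sqrt{\nu(2)/n})^2\to\nu(1)$ uniformly. Start at $2$ and let $T_n=\alpha n\log n$. At speed $T_n/n$ the rate is the non-convex function $\nu(1)+\alpha^{-1}\mathbf 1_{\{\nu(1)>0\}}$.

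Next we identify the limit from a one-step LDP. For a cost $c:E^2\to[0,\infty]$, let
$$\mathcal T(\nu)=\inf\Big\{\int c\,dQ:\ Q\in\mathcal P(E^2)\text{ has both marginals }\nu\Big\},$$
$$v_t^f(x)=\sup\Big\{\sum_{i=0}^{t-1}\big[f(x_i)-c(x_i,x_{i+1})\big]:x_0=x\Big\}.$$

**Theorem C (second order Sanov theorem for Markov chains).** *Let time be discrete, with one-step kernels $p^{(n)}$, and let $a_n\to\infty$. Suppose that, whenever $x_n\to x$, the measures $p^{(n)}(x_n,\cdot)$ satisfy the LDP at speed $a_n$ with good rate $c(x,\cdot)$. The following are equivalent.*

1. *There is a good rate function $R$ such that, for every $T_n\to\infty$ and every convergent sequence of starting points, $L_{T_n}$ satisfies the LDP at speed $a_nT_n$ with rate $R$.*
2. *All these sequences are exponentially tight, and for each $f\in C_b(E)$ the number $\limsup_tv_t^f(x)/t$ does not depend on $x$.*

*In that case $R=\mathcal T$. If (DV) also holds, then $\mathcal I_n/a_n$ Γ-converges to $\mathcal T$.*

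Exponential tightness is automatic when $E$ is compact. The condition on $v_t^f$ holds if every point can be reached from every other by a finite path of finite cost. It also holds if $c(x,y)=I(y)$. In that case $\mathcal T(\nu)=\nu(I)$, which is Mariani's rate.

The condition on $v_t^f$ cannot simply be omitted from the Γ-convergence statement. For circle rotations by irrational angles tending to $0$ we have $\mathcal T\equiv0$, but $\mathcal I_n$ is finite only at Lebesgue measure.

**Corollary D.** *Consider diffusions on $\mathbb R^d$ with generators $\varepsilon\operatorname{tr}(A\nabla^2)+\beta\cdot\nabla$, where $A,\beta$ are locally Lipschitz and $A$ is positive definite. Suppose there are $\varepsilon_0>0$ and $0\le\Psi\in C^2$ such that, as $|x|\to\infty$, $\Psi\to\infty$ and*
$$\sup_{0\le\varepsilon\le\varepsilon_0}\big[\beta\cdot\nabla\Psi+\nabla\Psi\cdot A\nabla\Psi+\varepsilon\operatorname{tr}(A\nabla^2\Psi)\big]\to-\infty .\tag{2}$$
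*Let $\vartheta_\varepsilon\ge\varepsilon$, and suppose $\varepsilon T_\varepsilon/\vartheta_\varepsilon\to\infty$ as $\varepsilon\to0$. For bounded starting points, $L_{T_\varepsilon}$ satisfies the LDP at speed $T_\varepsilon/\vartheta_\varepsilon$ with rate $J$ if and only if $\vartheta_\varepsilon\mathcal I_\varepsilon$ Γ-converges to $J$.*

The hypotheses cover the elliptic case of [7]. So every term of that Γ-expansion is the rate of a joint LDP. For $\vartheta_\varepsilon=\varepsilon$ the only requirement is $T_\varepsilon\to\infty$. This gives the joint limit raised in [9] at the level of occupation measures.

We do not treat the empirical process of [9], or the exclusion process that motivated Mariani's question.

## 2. Lemmas

We use the minimax theorem [15] in the following form. If a real function is convex and continuous in a variable ranging over a compact convex set, and concave in a variable ranging over a convex set, then $\min\sup=\sup\min$.

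**Lemma 1.** *For any Markov process:*

*(a) $\mathbb E_xe^{S_\tau V_{h,g}}\le e^{2\|g\|_\infty}$ for every bounded stopping time $\tau$.*

*(b) $\int\log\mathbb E_xe^{S_tf}\,\nu(dx)\ge t(\nu(f)-\mathcal I(\nu))$ for $f\in C_b(E)$.*

*Proof.* (a) Write $V=V_{h,g}$. For $r\in[0,h)$, the sequence
$$\exp\Big\{g(X_{r+jh})-g(X_r)+h\sum_{i<j}V(X_{r+ih})\Big\},\qquad j\ge0,$$
is a martingale of mean one. Stopping at the first $j$ with $r+jh\ge\tau$ gives
$$\mathbb E_x\exp\Big\{h\sum_{i:\,r+ih<\tau}V(X_{r+ih})\Big\}\le e^{2\|g\|_\infty}.$$
The average of the exponent over $r$ is $S_\tau V$. Apply Jensen's inequality.

(b) Let $h=t/m$, $g_0=0$ and $g_{i+1}=hf+\log p_he^{g_i}$. By (1), $h\mathcal I(\nu)\ge\nu(g_i-g_{i+1})+h\nu(f)$. Summing gives $\nu(g_m)\ge t(\nu(f)-\mathcal I(\nu))$, where $g_m(x)=\log\mathbb E_x\exp\{h\sum_{i<m}f(X_{ih})\}$. Take $h=1$ in discrete time, and let $m\to\infty$ in continuous time. ∎

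For a Feller process we may take $g$ continuous in (1), by bounded $(\nu+\nu p_h)$-a.e. approximation. Then $V_{h,g}$ is continuous, so (a) gives the upper bound with rate $\mathcal I$ on compact sets. With exponential tightness, the upper half of Varadhan's lemma gives (DV).

The next criterion is a quantitative form of the uniformity condition of [16].

**Lemma 2.** *Suppose that for all $x,y\in K$ there are $h,h'\le r_n$ with $p^n_h(x,\cdot)\le M_n\,p^n_{h'}(y,\cdot)$. If $r_n+a_n^{-1}\log M_n=o(T_n)$, then (F$_K$) holds.*

*Proof.* Shifting the time window by $h$ changes $S_tf$ by at most $2h\|f\|_\infty$. Hence $u=u_n^f(t,\cdot)$ satisfies $|u-\log p^n_he^u|\le2a_nh\|f\|_\infty$. It follows that $u(x)-u(y)\le\log M_n+4a_nr_n\|f\|_\infty$. ∎

This threshold is sharp. In the two-state example one can take $r_n=1$ and $M_n=O(n^2)$, and the conclusion of Theorem A fails for $T_n=\alpha n\log n$, for every $\alpha$.

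The following lemma turns lower bounds on linear exponential moments into nonlinear ones. It requires no differentiability of a limiting log-moment generating function. The tilt is chosen afresh on each time block, in the spirit of Blackwell's approachability argument [17] and of the Hamilton–Jacobi method of Feng and Kurtz [18].

Let $B$ be the closed Euclidean unit ball of $\mathbb R^d$, and let $\Phi:E\to B$ be continuous. Let $\varphi\in C^2(B)$, with $|\varphi|$, $|\nabla\varphi|$ and $\|\nabla^2\varphi\|$ all at most $\kappa$.

**Lemma 3 (steering).** *Let $K\subset E$ be closed, $\xi\in B$, $\gamma\ge0$ and $0<s'\le s$. Suppose that for every $x\in K$ and $\theta\in-\nabla\varphi(B)$ there is $t\in[s',s]$ with*
$$\mathbb E_xe^{\theta\cdot(S_t\Phi-t\xi)}\ge e^{-\gamma t}.$$
*Then for all $x\in E$ and $T>0$,*
$$\mathbb E_x\exp\{-T\varphi(L_T(\Phi))+2\kappa TL_T(K^c)\}\ge\exp\{-T(\varphi(\xi)+\gamma)-4\kappa s\}.$$

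*Proof.* For $0\le r\le T$ and $|z|\le T-r$, put $\psi(r,z)=T\varphi((z+r\xi)/T)$ and
$$F(r,x,z)=\mathbb E_x\exp\{-\psi(0,z+S_r\Phi)+2\kappa S_r\mathbf 1_{K^c}\}.$$
Let $\gamma'=\gamma+2\kappa s/T$. We claim that
$$F(r,x,z)\ge\exp\{-\psi(r,z)-\gamma'r-2\kappa s\}.\tag{3}$$
The lemma is the case $r=T$, $z=0$.

For $t\le r$ let $\Delta_t=\psi(r-t,z+S_t\Phi)-\psi(r,z)$. Put $\theta=-\nabla\varphi((z+r\xi)/T)$. Since $|S_t\Phi-t\xi|\le2t$, Taylor's formula gives
$$\Delta_t\le2\kappa t,\qquad \Delta_t\le-\theta\cdot(S_t\Phi-t\xi)+2\kappa t^2/T.$$
The first inequality proves (3) for $r\le s$. Suppose (3) holds for $r\le r_0$, where $r_0\ge s$, and let $r_0<r\le r_0+s'$.

If $x\in K$, take the time $t$ that the hypothesis provides for $x$ and $\theta$. Then $\mathbb E_xe^{-\Delta_t}\ge e^{-\gamma't}$. The Markov property and the induction hypothesis give
$$F(r,x,z)\ge\mathbb E_xF(r-t,X_t,z+S_t\Phi)\ge e^{-\psi(r,z)-\gamma'(r-t)-2\kappa s}\,\mathbb E_xe^{-\Delta_t}.$$
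This proves (3) for starting points in $K$.

If $x\notin K$, let $\sigma$ be the minimum of $r$ and the entrance time into $K$. Then
$$F(r,x,z)=\mathbb E_x\big[e^{2\kappa\sigma}F(r-\sigma,X_\sigma,z+S_\sigma\Phi)\big].$$
Either $X_\sigma\in K$ or $\sigma=r$, so (3) applies inside the expectation. Since $\Delta_\sigma\le2\kappa\sigma$ and $\gamma'\ge0$, (3) follows. ∎

**Lemma 4.** *Let $a_nt_n\to\infty$, $0<s_n'\le s_n\le t_n$, $\xi_n\in B$, $\gamma\ge0$ and $\eta>0$. Let $K$ be closed. Suppose that for large $n$,*
$$\mathbb P_n(L_{t_n}(K^c)>\eta)\le e^{-(8\kappa+\gamma+1)a_nt_n},\tag{4}$$
*and that for every $x\in K$ and $\theta\in-\nabla\varphi(B)$ there is $t\in[s_n',s_n]$ with*
$$u_n^{\theta\cdot\Phi}(t,x)\ge a_nt(\theta\cdot\xi_n-\gamma).\tag{5}$$
*Then*
$$-\frac{1}{a_nt_n}\log\mathbb E_ne^{-a_nt_n\varphi(L_{t_n}(\Phi))}\le\varphi(\xi_n)+\gamma+\frac{4\kappa s_n}{t_n}+2\kappa\eta+o(1).$$

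*Proof.* Apply Lemma 3 with $a_n\varphi$, $a_n\kappa$ and $a_n\gamma$, and integrate over the initial distribution. The right side is at least $e^{-(5\kappa+\gamma)a_nt_n}$. The event in (4) contributes at most $e^{-(5\kappa+\gamma+1)a_nt_n}$ to the left side, which is negligible in comparison. Off that event, the term involving $K^c$ is at most $2\kappa\eta a_nt_n$. ∎

Condition (4) is trivial for $K=E$. If $L_{t_n}$ is exponentially tight, Prokhorov's theorem gives a compact $K$ satisfying (4). Any larger set then satisfies it too.

## 3. Proof of Theorem A

Fix $\nu$. A *test function* is $G(\rho)=\frac\kappa2|\rho(\Phi)|^2$, where $\kappa>0$, the dimension $d$ is arbitrary, $\Phi:E\to B$ is continuous, and $\nu(\Phi)=0$. Put
$$\ell_n(G)=-b_n^{-1}\log\mathbb E_ne^{-b_nG(L_{T_n})},\qquad j_n(G)=\inf_\rho\{\mathcal I_n(\rho)/a_n+G(\rho)\}.$$
Test functions are continuous and nonnegative, and they vanish at $\nu$. For each neighbourhood $U$ of $\nu$ and each $M$, some test function exceeds $M$ off $U$. Therefore
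$$\underline R(\nu)=\sup_G\liminf_n\ell_n(G),\qquad\underline J(\nu)=\sup_G\liminf_nj_n(G),\tag{6}$$
and likewise for $\overline R$ and $\overline J$ with $\limsup$.

Let $\lambda_n(f)=b_n^{-1}\log\mathbb E_ne^{b_nL_{T_n}(f)}$. By (DV), $\Lambda_n(0)=0$. The maps $\lambda_n$, $\Lambda_n$ and $f\mapsto u_n^f(t,x)/b_n$, for $t\le T_n$, are 1-Lipschitz in the supremum norm. So estimates with error $o(1)$ for each $f=\theta\cdot\Phi$ hold uniformly over $|\theta|\le\kappa$.

For $z\in B$ we have $-\frac\kappa2|z|^2=\min_{|\theta|\le\kappa}\{\theta\cdot z+|\theta|^2/(2\kappa)\}$. This identity and the minimax theorem give
$$-\ell_n(G)\le\min_{|\theta|\le\kappa}\Big\{\lambda_n(\theta\cdot\Phi)+\frac{|\theta|^2}{2\kappa}\Big\},\qquad -j_n(G)=\min_{|\theta|\le\kappa}\Big\{\Lambda_n(\theta\cdot\Phi)+\frac{|\theta|^2}{2\kappa}\Big\}.\tag{7}$$

Below, $K=E$ in case (U). In case (L), $K$ is a compact set that contains the starting points and satisfies (4) for the parameters in use.

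**Step 1: $\underline R\ge\underline J$ and $\overline R\ge\overline J$.** By (6) and (7), it suffices to prove
$$\lambda_n(f)\le\Lambda_n(f)+o(1)\qquad\text{for each }f\in C_b(E).\tag{8}$$
Write $f=\kappa\Phi$ with $\Phi:E\to[-1,1]$. Let $x_n$ be the starting points. In case (U), replacing the initial distribution by a point mass changes $\lambda_n(f)$ by $o(1)$, so we may do so. By (DV), choose $t_n\ge nT_n$ with
$$u_n^f(t_n,x_n)\le a_nt_n(\Lambda_n(f)+1/n).$$

Fix $\eta>0$. Apply Lemma 4 with $\varphi(z)=-\kappa z$, $\xi_n=\lambda_n(f)/\kappa$, $\gamma=\eta$ and $s_n'=s_n=T_n$. Condition (5) reads $u_n^f(T_n,x)\ge b_n(\lambda_n(f)-\eta)$ on $K$, which holds by (F$_K$). We obtain
$$-\Lambda_n(f)\le-\lambda_n(f)+(1+2\kappa)\eta+o(1).$$
Since $\eta$ is arbitrary, (8) follows.

**Step 2: the reverse inequalities.** Suppose that $\nu_n\to\nu$ and $\mathcal I_n(\nu_n)\le\gamma a_n$ along some subsequence. By (6) and the sequential description of Γ-limits, it suffices to show that $\limsup\ell_n(G)\le\gamma$ along that subsequence, for every test function $G$.

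Fix $\eta\in(0,1/2)$. Let $s_n'=s_n=\eta T_n$, rounded up in discrete time. Let $t_n=T_n$ and $\xi_n=\nu_n(\Phi)$, so that $\xi_n\to0$. Enlarge $K$ so that $\nu_n(K^c)\le\eta$ for all $n$.

For $|\theta|\le\kappa$, the function $u=u_n^{\theta\cdot\Phi}(s_n,\cdot)$ satisfies $|u|\le\kappa a_ns_n$. Its oscillation on $K$ is $o(b_n)$. Lemma 1(b) gives $\nu_n(u)\ge a_ns_n(\theta\cdot\xi_n-\gamma)$. Hence, for large $n$,
$$u(x)\ge a_ns_n(\theta\cdot\xi_n-\gamma-3\kappa\eta)\qquad(x\in K,\ |\theta|\le\kappa).$$
Apply Lemma 4 with $\varphi(z)=\kappa|z|^2/2$ and with $\gamma+3\kappa\eta$ in place of $\gamma$. It gives $\ell_n(G)\le\gamma+9\kappa\eta+o(1)$. Let $\eta\to0$.

**Step 3: tightness under (U).** Lemma 1(b) and (F$_E$) give $\lambda_n(f)\ge\Lambda_n(f)-o(1)$. Together with (8), this shows $\lambda_n(f)-\Lambda_n(f)\to0$.

Choose a complete metric and a dense sequence $(z_i)$ in $E$. Put $\chi_{j,k}=\min\{1,j\operatorname{dist}(\cdot,\{z_1,\dots,z_k\})\}$. By Prokhorov's theorem, $\mathcal K\subset\mathcal P(E)$ is relatively compact if and only if $\lim_k\sup_{\rho\in\mathcal K}\rho(\chi_{j,k})=0$ for every $j$. We show that exponential tightness and equicoercivity are both equivalent to
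$$\lim_k\limsup_n\lambda_n(M\chi_{j,k})=0\qquad\text{for all }j\ge1,\ M>0.\tag{9}$$
In (9) we may replace $\lambda_n$ by $\Lambda_n$.

* Assume exponential tightness. Choose a compact $\mathcal K$ with $\mathbb P_n(L_{T_n}\notin\mathcal K)\le e^{-Mb_n}$ for large $n$. Then $0\le\lambda_n(M\chi_{j,k})\le M\sup_{\rho\in\mathcal K}\rho(\chi_{j,k})+o(1)$, which gives (9).
* Assume (9), and fix $M$. Chebyshev's inequality gives $k_j$ with $\mathbb P_n(L_{T_n}(\chi_{j,k_j})>1/j)\le e^{-jMb_n}$ for large $n$. After increasing $k_j$, this holds for all $n$. The set $\{\rho:\rho(\chi_{j,k_j})\le1/j\ \forall j\}$ is compact, and its complement has probability at most $\sum_je^{-jMb_n}$. This is exponential tightness.
* Condition (9) implies equicoercivity, because $M\rho(\chi_{j,k})\le\Lambda_n(M\chi_{j,k})+\mathcal I_n(\rho)/a_n$ for every $M$.
* If (9) fails, there are $j$, $M$, $\epsilon>0$, $n_k\uparrow\infty$ and $\rho_k$ with $M\rho_k(\chi_{j,k})-\mathcal I_{n_k}(\rho_k)/a_{n_k}>\epsilon$. Then $\mathcal I_{n_k}(\rho_k)/a_{n_k}\le M$, but $(\rho_k)$ is not relatively compact.

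**Step 4: necessity of (F$_K$).** Fix $\delta>0$. By Varadhan's lemma, $u_n^f(t_n,x_n)/(a_nt_n)$ has the same limit for all $x_n\in K$ and $t_n\in[\delta T_n,T_n]$. So the convergence is uniform over these choices. For $t\le\delta T_n$ we have $|u_n^f(t,x)|\le\delta b_n\|f\|_\infty$. Let $\delta\to0$. ∎

## 4. Proof of Theorem B

In this section $|\cdot|$ is the $\ell^1$ norm, which metrizes $\mathcal P(E)$. We prove estimates whose constants do not depend on the process or the horizon. The method is to cut and reglue trajectories, as is done for a fixed chain in [12]. Here the number of pieces stays bounded.

**Proposition 5.** *Let $\nu\in\mathcal P(E)$ and $0<\eta\le1/10$. Let $K\subset\operatorname{supp}\nu$ have $N<\infty$ points and satisfy $\nu(K^c)\le\eta$. There are a constant $C$ and a neighbourhood $U$ of $\nu$, depending only on $\nu,\eta,K$, with the following property. For every Markov process on $E$, every initial distribution and every $T>0$ (with $T\ge C$ in discrete time),*
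$$\mathbb P(L_T\in U)\le C\,\mathbb P(\tau_K\le8\eta T)\exp\Big\{-(1-5\eta)T\inf_{|\rho-\nu|\le12\eta}\mathcal I(\rho)\Big\},\tag{10}$$
$$\mathbb P(|L_T-\nu|\le26\eta)\ge C^{-1}\,\mathbb P(\tau_K\le\eta T/N)\exp\Big\{-T\inf_{|\rho-\nu|\le\eta}\mathcal I(\rho)\Big\}.\tag{11}$$

We first record a bound on covering probabilities. Let
$$\Pi(t)=\max\ \mathbb P(\tau_{\{y_1\}}\le t)\prod_{i=2}^N\mathbb P_{y_{i-1}}(\tau_{\{y_i\}}\le t),$$
where the maximum is over the orderings of $K$. The strong Markov property gives
$$\Pi(t/N)\le\mathbb P(\tau_K\le t)\le N!\,\Pi(t).\tag{12}$$
For the second inequality, split according to the order of the first visits.

*Proof of Proposition 5.* Fix an integer $k\ge6N^2/\eta$ with $k>4/\min_{y\in K}\nu(y)$. Choose a time $s\in[T/k,2T/k]$. In discrete time this is possible once $T\ge k$. For a finite measure $\omega$ on $E$, let $\bar\omega\in\mathbb R^{K\cup\{*\}}$ be obtained by merging $K^c$ into one point $*$. Note that
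$$|\omega-T\nu|\le|\bar\omega-T\bar\nu|+2\eta T.\tag{13}$$

**Blocks and words.** Start in $K$, and let $\sigma=\inf\{t\ge s:X_t\in K\}$. If $\sigma\le T$, call the path on $[0,\sigma]$ a *block*. It spends time at most $s$ in $K$. Its *letter* $e$ records:

* its two endpoints;
* the set of points of $K$ that it visits;
* the vector $m(e)$ obtained by rounding each coordinate of $\sigma\bar L_\sigma$ down to a multiple of $T/((N+1)k^2)$.

The rounding error has norm at most $T/k^2\le\sigma/k$. The number of letters is bounded in terms of $N$ and $k$. Let $q(e)$ be the probability of $e$ from its starting point, and discard letters with $q(e)=0$.

A *word* $w$ is a sequence of letters with matching endpoints. Extend $q$ multiplicatively and $m$ additively to words. By the strong Markov property, $q(w)$ is the probability of following $w$ from its starting point. If $\omega$ is the occupation measure of a path following $w$, then
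$$\bar\omega\ge m(w),\qquad|\bar\omega-m(w)|\le|\omega|/k,\qquad|\omega|\le2|m(w)|.\tag{14}$$
There are at most $W=W(N,k)$ words with at most $k$ letters, including the empty word.

**Erasing cycles.** A *cycle* is a nonempty word with at most $N$ letters that ends where it starts. For each word $w$ with at most $k$ letters, fix a decomposition as follows.

For each point visited by $w$, mark one letter that visits it. In each of the at most $N+1$ unmarked stretches, erase cycles as long as possible. Fewer than $N$ letters remain in each stretch. The resulting word $w_0$ has fewer than $2N^2$ letters. It has the same starting point as $w$ and visits the same points.

Let $m^\circ(w)$ be the sum of $m$ over the erased cycles, and $q^\circ(w)$ the product of $q$ over them. Then $q(w)=q(w_0)q^\circ(w)$.

A path on $[0,T]$ consists of an initial piece outside $K$, complete blocks spelling a word $w$ with at most $k$ letters, and an incomplete block. Any of these may be empty. The incomplete block spends time at most $s$ in $K$. Therefore $T\bar L_T-m^\circ(w)\ge m(w_0)$ coordinatewise, and
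$$|T\bar L_T-m^\circ(w)|\le TL_T(K^c)+2N^2s+T/k\le T(L_T(K^c)+\eta).\tag{15}$$

**Upper bound.** Let $U=\{\rho:|\rho-\nu|<\eta,\ \rho(y)>\nu(y)/2\ \forall y\in K\}$. If $L_T\in U$, the path spends more than $s$ at each point of $K$, so $w$ visits all of $K$. Also $L_T(K^c)\le2\eta$, so the path enters $K$ by time $2\eta T$. By (15),
$$|m(w_0)|\le3\eta T,\qquad|m^\circ(w)-T\bar\nu|\le4\eta T.$$

Fix such a word $w$. The probability of entering $K$ by time $2\eta T$ and then following $w$ is $q^\circ(w)$ times the same probability for $w_0$. By (14), following $w_0$ takes time at most $6\eta T$. So the probability for $w$ is at most
$$q^\circ(w)\,\mathbb P(\tau_K\le8\eta T).\tag{16}$$

To bound $q^\circ(w)$, let $z$ be a cycle based at $y$. Let $A_z$ be the event of following $z$, let $\tau$ be its duration, and let $\omega_z$ be the conditional mean of its occupation measure given $A_z$. Take $V=V_{h,g}$.

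Following $z$ exactly $r$ times takes time at most $rNT$. So Lemma 1(a) and the strong Markov property give $\mathbb E_y[e^{S_\tau V};A_z]^r\le e^{2\|g\|_\infty}$ for all $r$. Hence $\mathbb E_y[e^{S_\tau V};A_z]\le1$, and Jensen's inequality gives $\omega_z(V)\le-\log q(z)$.

Let $\omega$ be the sum of $\omega_z$ over the erased cycles. Then $|\bar\omega-m^\circ(w)|\le T/k$, so $|\bar\omega-T\bar\nu|\le5\eta T$. Using (13), we get $|\omega|\ge(1-5\eta)T$ and $\big|\omega/|\omega|-\nu\big|\le12\eta$. Summing the bounds for the cycles and taking the supremum over $V$ gives
$$|\omega|\,\mathcal I(\omega/|\omega|)\le-\log q^\circ(w).$$
Insert this in (16) and sum over at most $W$ words. This proves (10).

**Lower bound.** Let $|\rho-\nu|\le\eta$ and $\mathcal I(\rho)<\infty$. Put $\Theta=T\mathcal I(\rho)+\log W$.

View $\theta\in\mathbb R^{K\cup\{*\}}$ as a function on $E$, and let $f=\theta-\|\theta\|_\infty\mathbf 1_{K^c}$. By (15) and the choice of $\rho$,
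$$S_Tf\le\theta\cdot m^\circ(w)+\eta T\|\theta\|_\infty,\qquad\rho(f)\ge\theta\cdot\bar\nu-3\eta\|\theta\|_\infty .$$
From any starting point, the word $w$ occurs with probability at most $q^\circ(w)$. Lemma 1(b) therefore gives, for every $\theta$,
$$\max_w\{\theta\cdot(m^\circ(w)-T\bar\nu)+\log q^\circ(w)\}+4\eta T\|\theta\|_\infty\ge-\Theta .$$

Write the last term on the left as $\max_{|\zeta|\le4\eta T}\theta\cdot\zeta$, and the maximum over words as a maximum over probability vectors $\pi$. The minimax theorem gives $\pi$ such that
$$\Big|\sum_w\pi(w)m^\circ(w)-T\bar\nu\Big|\le4\eta T,\qquad\sum_w\pi(w)\log q^\circ(w)\ge-\Theta .$$
Expanding in cycles, we obtain real numbers $\alpha_z\ge0$ with
$$\Big|\sum_z\alpha_zm(z)-T\bar\nu\Big|\le4\eta T,\qquad\sum_z\alpha_z\log q(z)\ge-\Theta .$$
By Carathéodory's theorem for cones in $\mathbb R^{N+2}$, we may assume that at most $N+2$ of them are nonzero.

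Put $n_z=\lfloor\alpha_z\rfloor$. Rounding changes the $K$-coordinates of $\sum\alpha_zm(z)$ by at most $(N+2)Ns\le\eta T$ in total. It changes the $*$-coordinate by at most its value, which is at most $5\eta T$. Thus
$$\Big|\sum_zn_zm(z)-T\bar\nu\Big|\le10\eta T,\qquad\prod_zq(z)^{n_z}\ge e^{-\Theta}.$$

Take an ordering $y_1,\dots,y_N$ attaining $\Pi(\eta T/N)$. For $i=1,\dots,N$ in turn, require the process to reach $y_i$ within time $\eta T/N$, and then to follow each cycle $z$ based at $y_i$ exactly $n_z$ times. By (12), this event has probability at least $e^{-\Theta}\,\mathbb P(\tau_K\le\eta T/N)/N!$.

On this event, travel takes time at most $\eta T$. By (14), the total rounding error in the cycles is at most $4T/k\le\eta T$. So the occupation measure $\omega$ of the whole itinerary satisfies $|\bar\omega-T\bar\nu|\le12\eta T$. In particular, its duration differs from $T$ by at most $12\eta T$. Hence $|\bar L_T-\bar\nu|\le24\eta$, and (13) gives $|L_T-\nu|\le26\eta$. This proves (11), with $C=\max(k,N!\,W)$. ∎

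*Proof of Theorem B.* Fix a finite $A\subset\operatorname{supp}\nu$ and $\delta>0$. Apply (10) with $8\eta\le\delta$ and $K\supset A$, so that $\mathbb P_n(\tau_K\le8\eta T_n)\le\mathbb P_n(\tau_A\le\delta T_n)$. Take $-b_n^{-1}\log$, let $n\to\infty$ and then $\eta\to0$, and take the supremum over $A$ and $\delta$. This gives $\underline R\ge\underline J+\mathsf C$ and $\overline R\ge\overline J+\mathsf C$.

Since $\mathsf C$ exists,
$$\limsup_n-b_n^{-1}\log\mathbb P_n(\tau_K\le\eta T_n/N)\le\mathsf C(\nu).$$
So (11) gives the reverse inequalities. The formula for $\mathsf C(A)$ follows from (12). ∎

## 5. Proof of Theorem C

Put
$$\mathsf H_ng=a_n^{-1}\log p^{(n)}e^{a_ng},\qquad \mathsf Hg(x)=\sup_y\{g(y)-c(x,y)\}.$$
Say that $g_n\to g$ *continuously* if the $g_n$ are uniformly bounded and $g_n(x_n)\to g(x)$ whenever $x_n\to x$. Then $g$ is continuous, and the convergence is uniform on compact sets.

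On a Polish space, a sequence that satisfies an LDP with good rate is exponentially tight [19, Exercise 4.1.10]. Together with Varadhan's lemma, this shows that $\mathsf H_ng_n\to\mathsf Hg$ continuously whenever $g_n\to g$ continuously. We have the recursions
$$u_n^f(t+1,\cdot)/a_n=f+\mathsf H_n\big(u_n^f(t,\cdot)/a_n\big),\qquad v_{t+1}^f=f+\mathsf Hv_t^f.$$
By induction,
$$u_n^f(t,\cdot)/a_n\to v_t^f\quad\text{continuously, for each fixed }t.\tag{17}$$

Since $c(x,\cdot)$ is lower semicontinuous, $c(x,y)=\sup_{g\in C_b}\{g(y)-\mathsf Hg(x)\}$. So $c$ is jointly lower semicontinuous. Kantorovich duality for nonnegative lower semicontinuous costs [20, Theorem 5.10] then gives
$$\mathcal T(\nu)=\sup_{g\in C_b(E)}\nu(g-\mathsf Hg).\tag{18}$$

**(2)⇒(1), upper bound.** Fix $g\in C_b(E)$. If $\nu_n\to\nu$, then $\nu_n(g-\mathsf H_ng)\to\nu(g-\mathsf Hg)$. So for each $\epsilon>0$ there is a neighbourhood $U$ of $\nu$ such that, for large $n$,
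$$\rho(g-\mathsf H_ng)\ge\nu(g-\mathsf Hg)-\epsilon\qquad(\rho\in U).$$
By Lemma 1(a), $\mathbb E_n\exp\{b_nL_{T_n}(g-\mathsf H_ng)\}\le e^{2a_n\|g\|_\infty}$. Chebyshev's inequality and (18) give $\underline R\ge\mathcal T$. Since $\mathcal I_n(\rho)/a_n\ge\rho(g-\mathsf H_ng)$, we also get $\underline J\ge\mathcal T$.

**(2)⇒(1), lower bound.** Apply (18) with $g=v_i^f$ and sum over $i<t$. This gives $\nu(v_t^f)\ge t(\nu(f)-\mathcal T(\nu))$. Since $|v_t^f|\le t\|f\|_\infty$, the reverse Fatou lemma and statement (2) yield
$$\limsup_tv_t^f(x)/t\ge\nu(f)-\mathcal T(\nu)\qquad\text{for every }x.\tag{19}$$

Let $\mathcal T(\nu)<\gamma<\infty$ and $\eta>0$. Let $G$ be a test function at $\nu$, as in §3. Choose a compact $K$ satisfying (4) with $t_n=T_n$.

For each $x\in K$ and $|\theta|\le\kappa$, (19) gives $t\ge1$ with $v_t^{\theta\cdot\Phi}(x)>-\gamma t$. By (17) and Lipschitz continuity in $\theta$,
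$$u_n^{\theta'\cdot\Phi}(t,x')\ge-\gamma a_nt$$
for all $(x',\theta')$ in a neighbourhood of $(x,\theta)$ and all large $n$.

Finitely many of these neighbourhoods cover $K\times\{|\theta|\le\kappa\}$. So (5) holds with $\xi_n=0$, $s_n'=1$ and a constant $s_n$. Lemma 4 gives $\limsup\ell_n(G)\le\gamma+2\kappa\eta$. Hence
$$\limsup_n\ell_n(G)\le\mathcal T(\nu).\tag{20}$$
By (6), $\overline R\le\mathcal T$. With the upper bound and exponential tightness, this is the full LDP with good rate $\mathcal T$.

**(1)⇒(2).** Exponential tightness follows from the goodness of $R$. By Varadhan's lemma, $u_n^f(T_n,x)/(a_nT_n)\to\sup_\nu\{\nu(f)-R(\nu)\}$ for every $x$ and every $T_n\to\infty$. By (17), we can let $T_n\to\infty$ slowly through suitable values so that this limit equals $\limsup_tv_t^f(x)/t$. So that number does not depend on $x$. Uniqueness of rate functions now gives $R=\mathcal T$.

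**The Γ-limit.** Assume (DV). Fix a test function $G$ at $\nu$ and a starting point. Let $\theta_n$ attain the second minimum in (7). By (DV), choose $T_n\ge n$ with $\lambda_n(\theta_n\cdot\Phi)\le\Lambda_n(\theta_n\cdot\Phi)+1/n$. Then (7) gives $j_n(G)\le\ell_n(G)+1/n$. By (20) and (6), $\overline J\le\mathcal T$. We have already shown $\underline J\ge\mathcal T$. ∎

## 6. Proof of Corollary D

We check (DV) and (L) along any sequence $\varepsilon\to0$, with $a_\varepsilon=1/\vartheta_\varepsilon$.

Choose $C$ so that $V:=C-(\text{the supremum in equation }(2))$ is nonnegative. Then $V$ is continuous and tends to infinity. Itô's formula for $e^{\Psi/\varepsilon}$, with localization, gives non-explosion and
$$\mathbb E_x^\varepsilon e^{S_tV/\varepsilon}\le e^{(\Psi(x)+Ct)/\varepsilon}.$$
Thus $\mathbb P^\varepsilon_x(L_t(V)>M)\le e^{-(M-C-\Psi(x))t/\varepsilon}$ for $t\ge1$.

The sets $\{\rho:\rho(V)\le M\}$ are compact, and $a_\varepsilon\le1/\varepsilon$. This proves the exponential tightness in (L). The same bound gives exponential tightness for each fixed $\varepsilon$. The diffusions are Feller, so (DV) holds.

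For $0\le g\in C_b$, the function $w(t,x)=p_t^\varepsilon g(x)$ solves the Kolmogorov equation. In the variables $(t/\varepsilon,x/\varepsilon)$, this equation is uniformly parabolic with bounded coefficients, uniformly in $\varepsilon$, while $x$ stays in a fixed ball. The Krylov–Safonov Harnack inequality [21] therefore gives a constant $C'$ such that
$$w(t,x)\le C'w(t+\varepsilon,y)$$
for small $\varepsilon$, all $t\ge1$, and all $x,y$ in that ball with $|x-y|\le\varepsilon$.

Let $K$ be compact. Chain $m=\lceil\operatorname{diam}(K)/\varepsilon\rceil$ such inequalities along a segment to get
$$p_1^\varepsilon(x,\cdot)\le(C')^m\,p^\varepsilon_{1+m\varepsilon}(y,\cdot)\qquad(x,y\in K).$$
So Lemma 2 applies with $r_\varepsilon=O(1)$ and $\log M_\varepsilon=O(1/\varepsilon)$. It gives (F$_K$) because $\varepsilon T_\varepsilon/\vartheta_\varepsilon\to\infty$. Theorem A completes the proof. ∎

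The same argument with $\varepsilon$ fixed and $a_n=1$ shows that (1) is the level-two rate function of each diffusion. It is therefore the functional studied in [7].
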